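# Freezing instead of gluing: short proofs of the approximation schemes for sparse general-valued CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mezei, Wrochna and Živný gave an approximation scheme for minimising diagonalisable general-valued CSPs on Baker classes. Their algorithm solves reweighted, overlapping subproblems and glues the solutions with a sequence of homomorphisms. We show that no gluing is needed: solve the instance near the cut layers, freeze the values on the cut, and solve the rest. The proof takes two short lemmas and an induction, and uses only the definitions. We also prove their maximisation theorem by one rounding argument, and correct the dependence on $\varepsilon$ in their stated running time.

## 1. Introduction

### Definitions

A *structure* $\mathbb C$ is a finite set $C$, with $|C|\ge2$, together with finitely many cost functions $f:C^{\operatorname{ar}(f)}\to\mathbb Q_{\ge0}\cup\{\infty\}$. For maximisation, $-\infty$ replaces $\infty$.

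A *constraint* is an expression $\varphi=w\cdot f(\mathbf x)$, where $w>0$ is rational and each entry of $\mathbf x$ is a variable or a constant from $C$. Its *scope* is its set of variables. An *instance on a graph $G$* is a list $I$ of constraints whose scopes are cliques of $G$, possibly empty. An assignment $h:V(G)\to C$ has value $I(h)=\sum_{\varphi\in I}\varphi(h)$. In minimisation, $h$ is *$\alpha$-approximate* if $I(h)\le\alpha\operatorname{opt}(I)$.

A pair $(\mathbb A,\mathbb C)$ in the notation of [1] is such an instance on the Gaifman graph of $\mathbb A$. We write $n$ for the input size $|\mathbb A|$.

**Diagonalisability.** The *$f$-cost* of a tuple of pairs $((a_1,b_1),(a_2,b_2),\dots)$ is $f(\mathbf a)+f(\mathbf b)$. The structure $\mathbb C$ is *diagonalisable* if there are sets
$$C^2=D_0\supset D_1\supset\dots\supset D_m=\{(a,a):a\in C\},\qquad D_j=D_{j-1}\setminus\{p_j\},$$
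such that each $p_j$ is *dominated* by some $q_j\in D_j$. This means that, for every $f$, changing one entry $p_j$ to $q_j$ in a tuple over $D_{j-1}$ keeps zero $f$-cost zero and finite $f$-cost finite.

We use two constants. Put $L=2m=2(|C|^2-|C|)$. Let $M\ge1$ be an integer bounding the ratio between any two finite positive values of the same cost function.

**Baker classes** [3, 1]. A *layering* of a graph is an integer function $\lambda$ on its vertices that changes by at most $1$ along each edge. Its *layers* are the sets $\lambda^{-1}(j)$.

In the *Baker game* for $G$ and $r:\mathbb N\to\mathbb N$, Player I orders $V(G)$ and play starts at $(G,0)$. At a position $(H,t)$, Player I has two options.

- Delete the first vertex $v$ of $H$. Play moves to $(H-v,t+1)$.
- Choose a layering $\lambda$ of $H$. Player II then chooses an interval $J$ of at most $\min(r(t),|V(G)|)$ integers, and play moves to $(H[\lambda^{-1}(J)],t+1)$.

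A class $\mathcal G$ is *$(F_1,F_2)$-efficiently Baker* if for every $r$ there are a number $T$ and a strategy that empties every $G\in\mathcal G$ within $T$ rounds. The strategy takes time $F_1(|G|)$ for the ordering and $F_2(|H|)$ for a move at $H$. As in [1], these functions satisfy $F_i(x)+F_i(y)\le F_i(x+y)$.

### The theorems

The following are Theorems 1.1 and 1.2 of [1].

**Theorem A (minimisation).** *Let $\mathcal G$ be $(F_1,F_2)$-efficiently Baker, let $\mathbb C$ be diagonalisable, and let $0<\varepsilon\le1$. For every instance on a graph in $\mathcal G$, a $(1+\varepsilon)$-approximate assignment can be found in time*
$$F_1(n)+(c\,2^T/\varepsilon)^{T+1}\,\bigl(F_2(n)+n\bigr).$$
*Here $c$ depends only on $\mathbb C$, and $T$ is the number of rounds for*
$$r(t)=12M(2L+1)\lceil1/\varepsilon\rceil\,2^t. \tag{1}$$

A maximisation structure is *Max-Sol* if it has an element $\bot$ such that replacing entries of a tuple by $\bot$ never turns a non-negative value into $-\infty$. A class is *fractionally treewidth-fragile with rate $\kappa$* [4] if, for every $\delta>0$, each of its graphs $G$ has a random vertex set $X$ with $\operatorname{tw}(G-X)\le\kappa(\delta)$ always and $\Pr[v\in X]\le\delta$ for all $v$.

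**Theorem B (maximisation).** *Let $\mathcal G$ be fractionally treewidth-fragile with rate $\kappa$, and let $\varepsilon>0$. Put*
$$\omega=2\kappa(1/2)+2,\qquad \delta=\frac{\varepsilon}{(1+\varepsilon)\omega},\qquad q=\max(\omega,\kappa(\delta)+1).$$
*Given a Max-Sol structure $\mathbb C$ and an instance $I$ on a graph in $\mathcal G$, one can compute a value between $\operatorname{opt}(I)$ and $(1+\varepsilon)\operatorname{opt}(I)$ in time $(n+|\mathbb C|)^{O(q)}$.*

**The running time in Theorem A.** The bound printed in [1] is $F_1(n)+F_2(cn)\,c^{1/\varepsilon}$, with $c$ depending only on $\mathbb C$ and $\mathcal G$. The proof there gives a bound of the form $F_1(n)+(c\,2^T/\varepsilon)^TF_2(2^Tn)$, for a function $r$ equal to (1) up to a constant factor. It then counts $T$ as a constant.

With the same convention, Theorem A gives the printed bound, because $\varepsilon^{-(T+1)}\le e^{(T+1)/\varepsilon}$ and $F_2(n)+n\le F_2(O(n))$. However, $r$ depends on $\varepsilon$ in both proofs, and hence so does $T$. Section 4 shows that, unless $\mathrm P=\mathrm{NP}$, no scheme taking $\varepsilon$ as input achieves the printed bound in general with $c$ independent of $\varepsilon$. This is why we display $T$. For planar graphs we recover the bound $n\,c^{1/\varepsilon}$ of [1] as stated.

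### Previous work and what is new

The shifting technique is due to Baker [2]. Dvořák [3] introduced the game and the idea of widening the intervals from round to round to control the total error. Theorem B extends the finite-valued result of Romero, Wrochna and Živný [5]. Later work on fragile classes, such as [6], treats other maximisation problems. The only previous proofs of Theorems A and B that I know are those in [1].

For Theorem A, the new step is the freezing reduction, Lemma 2. It changes the proof as follows.

| | Proof in [1] | Proof here |
|---|---|---|
| Subproblems | Overlapping blocks, with amplified weights on the overlaps | Two passes over disjoint strips, with the original weights |
| Combining solutions | Apply homomorphisms layer by layer, then check three cases | Take the union |
| Deleted vertices | Carry a partial assignment and a modified objective through the induction | Substitute a constant |
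| Outside results | The link-graph characterisation of diagonalisability from [9] | None |

Interpolating between two assignments along a dismantling is a known idea [7, 8, 9], brought to approximation by [1]. We prove the form we need directly (Lemma 1) and use it only in the analysis. The algorithm never computes a dismantling or a homomorphism.

For Theorem B, the proof in [1] goes through strong overcasts, partial homomorphisms, a Farkas duality theorem, pliability and a transfer theorem for linear programs. We need none of these. We use the standard method of sampling a Sherali–Adams solution along a tree decomposition (see [10]), in the spirit of Magen and Moharrami's work on minor-free graphs [11]. The one extra observation is that consistency of the marginals already protects the constraints that meet the deleted set.

## 2. Proof of Theorem A

**Lemma 1 (interpolation).** *Let $g,h:V(G)\to C$, and let $d\ge0$ be a layering of $G$. There is an assignment $u$ that equals $g$ where $d=0$, equals $h$ where $d\ge L$, and satisfies*
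$$\varphi(u)\le M\bigl(\varphi(g)+\varphi(h)\bigr)$$
*for every constraint $\varphi$ whose scope is a clique of $G$.*

*Proof.* Regard $(g_0,h_0)=(g,h)$ as a map $V(G)\to C^2$. Obtain $(g_j,h_j):V(G)\to D_j$ from $(g_{j-1},h_{j-1})$ by changing every value $p_j$ to $q_j$. Since $D_m$ is the diagonal, $g_m=h_m$. Rename the sequence
$$g_0,\ g_1,\ \dots,\ g_m=h_m,\ \dots,\ h_1,\ h_0$$
as $u_0,\dots,u_L$, and put $u(v)=u_{\min(d(v),L)}(v)$. This has the required values where $d=0$ and where $d\ge L$.

Let $\varphi=w\cdot f(\mathbf x)$, and let $P_j$ be the tuple of pairs $(g_j(\mathbf x),h_j(\mathbf x))$. A constant in $\mathbf x$ gives a diagonal pair, so all entries of $P_j$ lie in $D_j$.

The scope is a clique, so on it $u$ uses at most two consecutive terms of the sequence. By symmetry, say these are $g_{j-1}$ and $g_j$. Then $u(\mathbf x)$ consists of the first coordinates of a tuple $P$ obtained from $P_{j-1}$ by changing some entries $p_j$ to $q_j$.

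Pass from $P_0$ through $P_1,\dots,P_{j-1}$ to $P$, one entry at a time. By domination, each step keeps zero $f$-cost zero and finite $f$-cost finite. So $\varphi(u)$ is zero if $\varphi(g)+\varphi(h)$ is zero, and finite if that sum is finite. The inequality now follows from the choice of $M$. ∎

Given a layering and an integer $k$, call a vertex set *narrow* if it is a union of layers whose indices miss some residue modulo $k$.

**Lemma 2 (freezing).** *Let $\lambda$ be a layering of $G$, let $k>2L+1$, and let $1\le\alpha\le2$. Suppose a subroutine finds $\alpha$-approximate assignments for instances on $G[U]$ whenever $U$ is narrow. Then, for any instance $I$ on $G$, $2k$ calls to it give an assignment with approximation ratio at most*
$$\alpha+\frac{6M(2L+1)}{k}.$$

*Proof.* For $i=1,\dots,k$, let $d_i(v)$ be the distance from $\lambda(v)$ to $i+k\mathbb Z$. This is a layering. Define the *cut* $X_i=\{v:d_i(v)=0\}$ and the *band* $N_i=\{v:d_i(v)\le L\}$. Both $N_i$ and $V(G)\setminus X_i$ are narrow. Let $I_i$ consist of the constraints whose scope is non-empty and contained in $N_i$.

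> **Algorithm.** For each $i$:
>
> 1. Call the subroutine on $I_i$, an instance on $G[N_i]$, to get $g_i$.
> 2. In $I$, replace each variable $v\in X_i$ by the constant $g_i(v)$. Call the subroutine on the resulting instance on $G-X_i$. Together with the frozen values, its answer is an assignment $h_i$ of $G$.
>
> Return the cheapest $h_i$.

Let $h$ be optimal for $I$. We may assume $I(h)<\infty$. Step 1 gives $I_i(g_i)\le2I_i(h)$.

Extend $g_i$ arbitrarily to $V(G)$, and apply Lemma 1 to $g_i$, $h$ and $d_i$ to get $u$. A constraint outside $I_i$ either has no variables or has one with $d_i>L$. In both cases all its variables have $d_i\ge L$, so it has the same value under $u$ and $h$. Therefore
$$I(u)\le I(h)+M\bigl(I_i(g_i)+I_i(h)\bigr)\le I(h)+3M\,I_i(h).$$
Since $u=g_i$ on $X_i$, the assignment $u$ is a candidate in Step 2. Hence
$$I(h_i)\le\alpha I(u)\le\alpha I(h)+6M\,I_i(h).$$
Each vertex lies in $2L+1$ of the $k$ bands, so each constraint belongs to at most $2L+1$ of the $I_i$. Thus some $i$ has $I_i(h)\le\frac{2L+1}{k}I(h)$. ∎

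**Proof of Theorem A.** Follow Player I's strategy for the function (1). We show by backward induction that at a position $(H,t)$, every instance on $H$ can be approximated within $1+\varepsilon/2^t$. The position $(G,0)$ then gives the theorem.

If $H$ is empty, there is nothing to do. If the strategy deletes $v$, substitute each element of $C$ for $v$, recurse, and keep the best answer.

If the strategy chooses a layering $\lambda$, apply Lemma 2 with $k=r(t)$ and $\alpha=1+\varepsilon/2^{t+1}$. By (1), the resulting ratio is at most $\alpha+\varepsilon/2^{t+1}=1+\varepsilon/2^t$.

To supply the subroutine for a narrow set $U$, split $\lambda(U)$ into maximal intervals $J$ of consecutive integers. Each has fewer than $k$ elements, and at most $|V(G)|$, so it is a legal reply for Player II. There are no edges between the strips $H[\lambda^{-1}(J)]$. An instance on $H[U]$ is therefore a non-negative constant plus a sum of independent instances on the strips. Solve these within $\alpha$ by induction, and take the union of the answers.

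*Running time.* As in [1], arithmetic has unit cost. Let $R=r(T)$, which is at least $|C|$. Give a call with instance $I$ on $H$ the size $s=F_2(|H|)+|H|+|I|$. Its own work is $O(Rs)$.

Its recursive calls form at most $2R$ batches, one for each substituted value or use of the subroutine. Within a batch, the graphs are disjoint and no constraint is repeated, so the sizes sum to at most $s$. The recursion has depth at most $T$. Including the initial ordering, the total time is
$$F_1(n)+O\bigl((2R)^{T+1}(F_2(n)+n)\bigr).$$
Since $R=O(2^T/\varepsilon)$, this is the claimed bound. ∎

**Planar graphs.** In a breadth-first layering of a planar graph, any $k$ consecutive layers have a tree decomposition of width $O(k)$, computable in time $O(k)$ per vertex [2, 12]. Dynamic programming then solves instances on narrow sets exactly in time $n\,|C|^{O(k)}$. One use of Lemma 2, with $\alpha=1$ and $k=\lceil6M(2L+1)/\varepsilon\rceil$, gives ratio $1+\varepsilon$ in time $n\,c^{1/\varepsilon}$, where $c$ depends only on $\mathbb C$.

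## 3. Proof of Theorem B

Let $I$ be an instance on $G\in\mathcal G$. For any clique of $G$, fragility with parameter $1/2$ gives a deletion set that leaves at least half of the clique in a graph of treewidth at most $\kappa(1/2)$. So every clique, and hence every scope, has at most $\omega\le q$ vertices.

The algorithm solves the level-$q$ Sherali–Adams linear program, which has size $(n+|\mathbb C|)^{O(q)}$. Its unknowns are probability distributions $\mu_S$ on $C^S$, one for each set $S$ of at most $q$ vertices. It has two kinds of conditions:

- $\mu_{S'}$ is the marginal of $\mu_S$ whenever $S'\subseteq S$;
- if $\varphi$ has scope $S$, then $\mu_S$ is supported on assignments with $\varphi\ge0$.

It maximises $z=\sum_\varphi z_\varphi$, where $z_\varphi\ge0$ is the expectation of $\varphi$ under the distribution on its scope.

Every assignment of finite value gives a solution of the same value. So if the program is infeasible, we correctly output $-\infty$. Otherwise we output its optimum $z\ge\operatorname{opt}(I)$. It remains to show that $z\le(1+\varepsilon)\operatorname{opt}(I)$.

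Fix an optimal solution $\mu$, a set $X$ with $\operatorname{tw}(G-X)<q$, and a rooted tree decomposition of $G-X$ with bags of size at most $q$. Define a random assignment $h$ as follows. Put $h=\bot$ on $X$. Visit the bags from the root downwards, and sample each bag $B$ from $\mu_B$ conditioned on the values already chosen in $B$.

Those values are exactly the ones on $B\cap B'$, where $B'$ is the parent bag. By induction they have law $\mu_{B\cap B'}$. So the conditioning is well defined, and $h|_B$ has law $\mu_B$.

Let $\varphi$ have scope $S$. The clique $S\setminus X$ lies in a bag, so $h|_{S\setminus X}$ has law $\mu_{S\setminus X}$, which is a marginal of $\mu_S$. It therefore always extends to an assignment of $S$ with $\varphi\ge0$. Changing that extension to $\bot$ on $S\cap X$ gives $h|_S$, so $\varphi(h)\ge0$ by the Max-Sol property. If $S\cap X=\emptyset$, then moreover $\mathbb E\,\varphi(h)=z_\varphi$. Consequently
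$$\operatorname{opt}(I)\ \ge\ \mathbb E\,I(h)\ \ge\sum_{\varphi:\ \operatorname{scope}(\varphi)\cap X=\emptyset}z_\varphi .$$

Now average over the random set $X$ given by fragility with parameter $\delta$. Each scope meets $X$ with probability at most $\omega\delta$. Hence $\operatorname{opt}(I)\ge(1-\omega\delta)z=z/(1+\varepsilon)$. ∎

## 4. The dependence on $\varepsilon$

This section justifies the correction made in Section 1. The proofs above do not use it.

**Proposition.** *There are an efficiently Baker class with polynomial $F_1,F_2$ and a diagonalisable structure with the following property. Unless $\mathrm P=\mathrm{NP}$, there is no constant $c$ for which an algorithm, given an instance and $\varepsilon$, finds a $(1+\varepsilon)$-approximate assignment in time $n^c c^{1/\varepsilon}$.*

*Proof.* Vertex Cover is expressed over $\{0,1\}$ by the unary cost $a\mapsto a$ and the binary cost that is $\infty$ at $(0,0)$ and $0$ elsewhere. This structure is diagonalisable, since $(1,1)$ dominates both off-diagonal pairs.

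For each cubic graph $K$ on $N$ vertices, put $s=\lceil\log_2N\rceil$, and obtain $G$ by subdividing every edge $2s$ times. These graphs $G$ form our class.

Player I first layers $G$ by distance from $V(K)$, giving layers $0,\dots,s$. If $r(0)\le s$, the reply misses layer $0$ or layer $s$, so every remaining component has at most $3r(0)$ vertices. If $r(0)>s$, then $N<2^{r(0)}$, so the size of $G$ itself is bounded in terms of $r$. Next, Player I puts the $j$-th component in layer $j|V(G)|$. At most one component survives, and Player I deletes its vertices. The number of rounds is bounded in terms of $r$, and each move takes polynomial time.

Let $\tau$ denote the vertex cover number. Subdividing an edge twice raises $\tau$ by exactly one [13], and $|E(K)|\le3\tau(K)$. Thus
$$\tau(G)=\tau(K)+s|E(K)|\le(1+3s)\,\tau(K).$$
Fix $\eta>0$, run the supposed algorithm on $G$ with $\varepsilon=\eta/(1+3s)$, and subtract $s|E(K)|$ from the value found. This estimates $\tau(K)$ within a factor $1+\eta$. It takes polynomial time, since $1/\varepsilon=O(\log N)$. For some $\eta>0$, this estimation problem is NP-hard on cubic graphs [14]. ∎
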